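\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pee}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\var}{\textup{Var}}
\newcommand{\GCB}{\textup{GCB}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Gaussian concentration from half a moment\\ of the coupling time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a coupling must succeed in order to guarantee a Gaussian
concentration bound for all coordinate-wise Lipschitz functions. The critical
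moment has order $1/2$. If a random field on $\Z^d$ is a finitary coding of an
i.i.d.\ field with coding volume $V$, then it satisfies the Gaussian bound with
constant $C_d\,\E\sqrt V$. Until now a second moment was required, or a first
moment for special codings. If two copies of a process started from arbitrary
pasts can be coupled at expected distance at most $\Psi(n)$ at time $n$, then
$\sum_n\Psi(n)/\sqrt n<\infty$ suffices, in place of $\sum_n\Psi(n)<\infty$.
For positive chains with infinite memory and variations $v_n$, the condition is
$\sum_n v_n/\sqrt n<\infty$. In all three settings, every tail violating the
condition admits a counterexample. As applications we obtain a sharp
quantitative form of the blowing-up theorem of Marton and Shields, and lower
bounds on the coding radius of the critical Ising model. We also show that
Gaussian concentration does not imply the existence of a finitary coding, which
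answers a question of Chazottes, Gallo and Takahashi.

\bigskip
\noindent{\bf Keywords}: Gaussian bound, coupling, finitary coding,
transportation inequality, chains with infinite memory, Hamming distance.
\end{abstract}

\section{Introduction}

Let $(Y_i)$ be a stationary process or random field with values in a bounded
metric space, and let $f$ be a function of finitely many coordinates, with
Lipschitz constant $\delta_i(f)$ in the $i$-th one. We are interested in the
Gaussian concentration bound
\begin{equation}\label{gcb0}
\E\, e^{f-\E f}\le \exp\Big(\frac{K^2}{2}\sum_i\delta_i(f)^2\Big),
\end{equation}
where $K$ does not depend on $f$. For independent variables this is McDiarmid's
inequality. For dependent variables it is usually proved by coupling, and it
holds when the coupling succeeds fast enough. Our aim is to find out exactly
how fast.

Chazottes and Redig \cite{cr} formulated this problem in terms of moments of a
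generalized coupling time. For Markov chains they obtained \eqref{gcb0} from a
moment of order $1+\epsilon$, bounded uniformly in the starting points, and
from a first moment in the monotone case. The general form of the method
\cite{marton2,rio,dgw,cckr,kr,paulin} gives a constant of order
$1+\sum_n\Psi(n)$, where $\Psi(n)$ bounds the expected distance at time $n$
between two coupled copies. This is again a first moment. For chains with
infinite memory it leads to the condition of summable variations \cite{cgt1}.
For irreducible aperiodic Markov chains with the discrete metric, the problem
is settled by Dedecker and Gou\"ezel \cite{dg}: the Gaussian bound is
equivalent to geometric ergodicity.

For random fields the role of the coupling time is played by the coding volume
$V$. This is the size of the random box of independent inputs that has to be
read in order to compute $Y_0$, for instance by coupling from the past. Marton
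and Shields \cite{ms} proved that $V<\infty$ implies a qualitative form of
concentration, the blowing-up property. The work closest to ours is that of
Chazottes, Gallo and Takahashi \cite{cgt2}, who proved \eqref{gcb0} when
$\E V^2<\infty$, and when $\E V<\infty$ for codings with an additional
factorization property. These conditions are presented there as sharp, in
particular in view of fields without Gaussian concentration for which every
coding has $\E V=\infty$.

We show that the true threshold is lower, and that it is the same in all these
situations. Our main result, Theorem \ref{main}, states that for an arbitrary
coding, in any dimension, \eqref{gcb0} holds with
\[
K=C_d\;\E\sqrt V .
\]
(In the examples just mentioned, $\E\sqrt V$ is therefore infinite as well.)
This follows from a transportation inequality that holds without any moment
assumption. For couplings of conditional distributions we obtain
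$K=\frac12+8\sum_n\Psi(n)/\sqrt n$ (Theorem \ref{forward}). For positive chains
with infinite memory we obtain \eqref{gcb0} as soon as the variations satisfy
$\sum_nv_n/\sqrt n<\infty$ (Theorem \ref{gthm}). Whether summability can be
relaxed for such chains was left open in \cite{cgt1}. None of the three
conditions can be weakened (Theorem \ref{optimal}).

The exponent $1/2$ has appeared before in related questions. For partial sums
of a stationary sequence, series of the form $\sum_n a_n/\sqrt n$ come from the
condition of Maxwell and Woodroofe \cite{mw}, and a Hoeffding inequality for
sums under a condition of this type is due to Peligrad, Utev and Wu
\cite{puw}. Harvey and Peres \cite{hp} showed that finitary isomorphisms of
Bernoulli shifts with a finite square-root moment preserve informational
variance. The difficulty for general Lipschitz functions, and for codings that
are not causal, is that a single coupling has to control all scales at once.

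Section \ref{setting} contains the definitions. In Section \ref{coupling} we
construct a coupling of a product measure with another measure which is
efficient on all intervals simultaneously. In Section \ref{codings} we combine
it with the fact that sites with a large coding radius cannot cluster too much,
and prove the main theorem. Sections \ref{conditional} and \ref{memory} deal
with couplings of conditional distributions and with chains with infinite
memory, and do not depend on the two preceding sections. Optimality is proved
in Section \ref{sharp}. Section \ref{examples} treats house of cards couplings,
particle systems, the critical Ising model and Hamming neighborhoods. It ends
with a field that satisfies \eqref{gcb0} and has no finitary coding.

\section{Setting}\label{setting}

\subsection{Lipschitz functions, Gaussian concentration}

The state space $E$ is a standard Borel space with a jointly measurable metric
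$\rho\le1$. The discrete metric is allowed, and it is the one used when $E$ is
finite or countable. For a finite set $\Lambda$ and $c\in[0,\infty)^\Lambda$, a
measurable function $f:E^\Lambda\to\R$ is \emph{$c$-Lipschitz} if
\[
|f(y)-f(y')|\le\sum_{i\in\Lambda}c_i\,\rho(y_i,y_i'),
\]
that is, if $\delta_i(f)\le c_i$ for all $i$. The restriction of a family $c$
to a set $I$ is written $c_I$.

For a bounded random variable $\xi$, let $\sigma(\xi)$ be the least
$\sigma\ge0$ such that $\E e^{\lambda(\xi-\E\xi)}\le e^{\lambda^2\sigma^2/2}$
for all $\lambda\in\R$. We write $\sigma_P$ when the measure has to be
specified. A process or field $Y$ satisfies $\GCB(K)$ if
\[
\sigma\big(f(Y_\Lambda)\big)\le K\|c\|_2
\]
for all finite $\Lambda$, all $c$ and all $c$-Lipschitz $f$. This is
\eqref{gcb0}, and it implies
$\pee(|f-\E f|\ge t)\le2\exp(-t^2/2K^2\|c\|_2^2)$.

We use some standard facts, see e.g.\ \cite{blm}. By H\"older's inequality,
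$\sigma$ is a seminorm. If $\xi$ takes values in an interval of length $\ell$,
then $\sigma(\xi)\le\ell/2$. Moreover $\var(\xi)\le\sigma(\xi)^2$ and
$\E(\xi-\E\xi)^4\le16\sigma(\xi)^4$. Writing $H$ for relative entropy and
$P\xi$ for $\int\xi\,dP$, we have
\begin{equation}\label{gibbs}
\log Pe^{\xi}=\sup_Q\big\{Q\xi-H(Q|P)\big\},
\end{equation}
and consequently
\begin{equation}\label{t1}
|Q\xi-P\xi|\le\sigma_P(\xi)\sqrt{2H(Q|P)} .
\end{equation}
The symbol $C_d$ denotes constants depending only on the dimension $d$.

\subsection{Codings and the coding volume}

Let $X=(X_i)_{i\in\Z^d}$ be i.i.d.\ with values in a standard Borel space $S$,
and let $P$ be its law. Put $(\theta_ix)_j=x_{i+j}$ and
$B_r=\{-r,\ldots,r\}^d$. A \emph{coding} of $X$ is a field
$Y_i=\varphi(\theta_iX)$, where $\varphi:S^{\Z^d}\to E$ is measurable.

A \emph{modulus} of the coding is a sequence of measurable functions
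$1\ge\omega_0\ge\omega_1\ge\cdots\ge0$ on $S^{\Z^d}$ such that $\omega_r(x)$
depends only on $x_{B_r}$ and, for all $x,z$ in some set of full $P$-measure
and all $r$,
\begin{equation}\label{modulus}
x_{B_r}=z_{B_r}\quad\Longrightarrow\quad
\rho(\varphi(x),\varphi(z))\le\omega_r(x).
\end{equation}
The \emph{generalized coding radius} $R\in\{0,1,\ldots,\infty\}$ and
\emph{volume} $V$ are defined in distribution by
\[
\pee(R>r)=\E\,\omega_r(X),\qquad V=(2R+1)^d .
\]

The basic example is the usual coding radius $R(x)$, the least $r$ such that
$\varphi(X)$ is almost surely constant given $X_{B_r}=x_{B_r}$. By Fubini's
theorem, $\omega_r=\1\{R>r\}$ is a modulus, and $V$ is then the usual coding
volume. The coding is \emph{finitary} if this radius is almost surely finite.
General moduli are useful for continuous state spaces, where finitely many
inputs often determine $Y_0$ only approximately. This parallels the
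generalized coupling time of \cite{cr}.

\subsection{Conditional distributions}

In Sections \ref{conditional} and \ref{memory}, a process is described by a
probability kernel $g(x,\cdot)$, which gives the law of the next symbol for
every past $x=(\ldots,x_{-1},x_0)$. Markov chains are the case where $g$
depends only on $x_0$. We denote by $P_x$ the law of $(Y_1,Y_2,\ldots)$ started
from $x$, and by $xw$ the past obtained by appending a finite word $w$ to $x$.
A stationary process is \emph{compatible} with $g$ if $g$ is a version of the
conditional law of $Y_1$ given $(Y_t)_{t\le0}$.

\section{One coupling for all intervals}\label{coupling}

In this section $P=\pi^{\otimes\N}$ is a product measure on $S^\N$, with
$\N=\{1,2,\ldots\}$, and $Q$ is a probability measure with $H(Q|P)<\infty$.
Let $q_t(z_{<t},\cdot)$ be the density with respect to $\pi$ of the $t$-th
coordinate under $Q$, given the previous ones. We choose it to be a probability
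density for every $z_{<t}$. Put
\[
D_t=\int\log q_t\,dQ\ge0,\qquad D(B)=\sum_{t\in B}D_t .
\]
By the chain rule, $D(\N)=H(Q|P)$. For every finite $B$, the marginals on $B$
satisfy
\begin{equation}\label{marginal}
H(Q_B|P_B)\le D(B).
\end{equation}
To see this, apply the chain rule along $B$. The law of coordinate $t$ given
the earlier coordinates in $B$ is an average of its laws given all earlier
coordinates, and $H(\cdot|\pi)$ is convex.

By \eqref{marginal} and Pinsker's inequality, for each $B$ there is a coupling
with a discrepancy in $B$ of probability at most $\sqrt{D(B)}$. Marton's
coupling \cite{marton1} achieves this for all singletons at once. On an
interval $B$ it only gives $\sqrt{|B|D(B)}$, because its discrepancies are
scattered. We make them cluster by using one uniform variable for all the
acceptance decisions, and rescaling it after each step. A similar rescaling is
used by Neal \cite{neal} to cluster the rejections of the Metropolis algorithm.

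\begin{proposition}\label{allintervals}
There is a coupling $(X,Z)$ of $P$ and $Q$ such that, for every $m$ and every
union $B$ of $m$ disjoint finite intervals of $\N$,
\begin{equation}\label{allint}
\E\Big[\pee\big(X_B\ne Z_B\,\big|\,X_B\big)^2\Big]\le17\,m\,D(B).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Construction.} Let $X$ have law $P$, and let $U_0$ be uniform on $(0,1]$
and independent of $X$. Suppose $Z_{<t}$ and $U_{t-1}$ have been defined, and
write $q=q_t(Z_{<t},\cdot)$.
\begin{itemize}
\item If $U_{t-1}\le q(X_t)$, we \emph{accept} and put
$(Z_t,W_t)=(X_t,U_{t-1})$.
\item Otherwise we draw $(Z_t,W_t)$, with fresh randomness, from the normalized
restriction of $\pi\otimes\mathrm{Leb}$ to $\{(z,w):1<w\le q(z)\}$.
\end{itemize}
In both cases we set $U_t=W_t/q(Z_t)$.

We claim that, for every $t$,
\begin{equation}\label{invariant}
Z_{\le t},\ U_t,\ X_{>t}\ \text{are independent},\quad
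Z_{\le t}\sim Q_{[1,t]},\quad U_t\ \text{is uniform}.
\end{equation}
Assume this for $t-1$, and condition on $Z_{<t}$. Then $(X_t,U_{t-1})$ has law
$\pi\otimes\mathrm{Leb}$ on $S\times(0,1]$. The probability of not accepting is
$\int(1-q)_+d\pi=\int(q-1)_+d\pi$, which is the measure of the set used in the
second case. So $(Z_t,W_t)$ has law $\pi\otimes\mathrm{Leb}$ restricted to
$\{0<w\le q(z)\}$. Hence $Z_t$ has density $q$, and $U_t$ is uniform given
$Z_{\le t}$. Since $X_{>t}$ has not been used, \eqref{invariant} follows. In
particular $Z$ has law $Q$.

\medskip\noindent
\emph{One interval.} Let $I=(s,t]$, and consider the hybrid sequence
$\zeta=(Z_{\le s},X_{>s})$. For $s\le r\le t$ put
\[
L_r=\prod_{u=s+1}^rq_u(\zeta_{<u},\zeta_u),\qquad
\alpha_I=\max_{s\le r\le t}(1-L_r)_+ .
\]
If all the steps $s+1,\ldots,r-1$ are accepted, then $U_{r-1}=U_s/L_{r-1}$,
and step $r$ is accepted exactly when $U_s\le L_r$. Thus $X_I=Z_I$ whenever
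$U_s\le\min_rL_r$. By \eqref{invariant}, $U_s$ is uniform and independent of
$\zeta$, so
\begin{equation}\label{oneint}
\pee(X_I\ne Z_I\,|\,\zeta)\le\alpha_I .
\end{equation}
Given $Z_{\le s}$, the sequence $(L_r)$ is a martingale with mean one, and the
chain rule gives $\E[L_t\log L_t]=D(I)$. We apply Doob's inequality to the
submartingale $(1-L_r)_+$, and use $(1-u)_+^2\le2(u\log u-u+1)$ for $u\ge0$.
This gives
\begin{equation}\label{doob}
\E\alpha_I^2\le4\,\E(1-L_t)_+^2\le8D(I).
\end{equation}

\medskip\noindent
\emph{Several intervals.} Let $B$ be the disjoint union of $I_j=(s_j,t_j]$,
$1\le j\le m$, and let $\zeta^j=(Z_{\le s_j},X_{>s_j})$. Fix a function
$\gamma:S^B\to[0,1]$ with $\gamma(X_B)=\pee(X_B\ne Z_B|X_B)$, and put
$a=\E\gamma(X_B)^2$. If the first discrepancy in $B$ lies in $I_j$, then
$X_B=\zeta^j_B$. Therefore, by \eqref{oneint},
\begin{equation}\label{hybrid}
a=\E\big[\gamma(X_B)\1\{X_B\ne Z_B\}\big]
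\le\sum_j\E\big[\gamma(\zeta^j_B)\1\{X_{I_j}\ne Z_{I_j}\}\big]
\le\sum_j\E\big[\gamma(\zeta^j_B)\,\alpha_{I_j}\big].
\end{equation}
The law of $\zeta^j_B$ is $Q_{B\cap[1,s_j]}\otimes P_{B\cap(s_j,\infty)}$. By
\eqref{marginal}, its entropy relative to $P_B$ is at most $D(B)$. From
\eqref{gibbs} and $e^u\le1+2u$ on $[0,1]$ we get
\[
\E\gamma(\zeta^j_B)^2\le D(B)+\log\E e^{\gamma(X_B)^2}\le D(B)+2a .
\]
The Cauchy--Schwarz inequality in \eqref{hybrid}, together with \eqref{doob},
now gives
\[
a^2\le8mD(B)\,\big(D(B)+2a\big),
\]
which implies $a\le17mD(B)$.
\end{proof}

\section{Gaussian concentration bound for codings}\label{codings}

We fix a coding $Y$ and a modulus $(\omega_r)$. Let $b=3^{12}$. The
\emph{cubes of level} $k\ge0$ are the sets $b^kz+B_{(b^k-1)/2}$, $z\in\Z^d$.
They partition $\Z^d$, and each cube of level $k+1$ is the union of $b^d$ cubes
of level $k$. For a cube $I$ of level $k$, let $I^*$ be the union of $I$ and
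its $3^d-1$ neighbors of the same level. Then $i+B_{b^k}\subset I^*$ for all
$i\in I$. Define
\[
a_{0,i}=1,\qquad a_{k,i}=\omega_{b^{k-1}}(\theta_iX)\quad(k\ge1),
\]
\[
p_k=\E\,a_{k,0},\qquad
s_k=\Big(\sum_{\|j\|_\infty<b^k}\E[a_{k,0}\,a_{k,j}]\Big)^{1/2}.
\]
For a finitary coding, $a_{k,i}$ indicates that $Y_i$ is still undetermined at
radius $b^{k-1}$, and $s_k$ measures how much such sites cluster. The obvious
bound is $s_k\le C_db^{kd/2}\sqrt{p_k}$. The next lemma shows that, after
summation over scales, $\sqrt{p_k}$ can be replaced by $p_k$. The reason is
that an undetermined site was also undetermined at the previous scale, and at
that scale distant parts of the cube are independent.

\begin{lemma}\label{cluster}
For all $n\ge0$,
\[
\sum_{k=0}^ns_k\le C_d\sum_{k=0}^nb^{kd/2}p_k .
\]
\end{lemma}

\begin{proof}
We need a case of Rosenthal's inequality. If $\Sigma$ is a sum of $\ell$
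independent copies $\xi_i$ of a bounded variable $\xi\ge0$, then
\[
\E\Sigma^3\le\sum_i\E\big[\xi_i\big(2\xi_i^2+2(\Sigma-\xi_i)^2\big)\big]
\le2\ell\,\E\xi^3+2\ell\,\E\xi\;\|\Sigma\|_3^2 .
\]
Since $x^3\le u^3+vx^2$ implies $x\le u+v$ for $u,v\ge0$, we obtain
\begin{equation}\label{rosenthal}
\|\Sigma\|_3\le2\ell\,\E\xi+(2\ell)^{1/3}\|\xi\|_3 .
\end{equation}

For a cube $I$ of level $k$, let $N_I=\sum_{i\in I}a_{k,i}$. This is a function
of $X_{I^*}$, and its law depends only on $k$. Put
$t_k=b^{-kd/2}\|N_I\|_3$. With $J$ ranging over cubes of level $k$,
\[
b^{kd}s_k^2\le\sum_{J\subset I^*}\E[N_IN_J]\le3^d\,\E N_I^2,
\]
so $s_k\le3^{d/2}t_k$.

Now let $I$ have level $k+1$. Since $a_{k+1,i}\le a_{k,i}$, we have
$N_I\le\sum_JN_J$, where the sum is over the $b^d$ cubes $J\subset I$ of level
$k$. Sort these cubes into $3^d$ classes according to their index $z$ modulo
$3$. Within a class the sets $J^*$ are disjoint, so the $N_J$ are independent.
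Applying \eqref{rosenthal} to each class gives
\[
\|N_I\|_3\le2b^{(k+1)d}p_k+3^d(2b^d)^{1/3}\,b^{kd/2}t_k .
\]
We divide by $b^{(k+1)d/2}$. As $2^{1/3}3^db^{-d/6}=2^{1/3}3^{-d}\le1/2$,
\[
t_{k+1}\le2b^{(k+1)d/2}p_k+\tfrac12\,t_k .
\]
Summing over $k<n$ and using $t_0=p_0=1$ proves the lemma.
\end{proof}

We come to the main result. The law of $Y_\Lambda$ is denoted by
$\mu_\Lambda$.

\begin{theorem}\label{main}
Let $Y$ be a coding of an i.i.d.\ field on $\Z^d$, with generalized coding
volume $V$. Let $\Lambda\subset\Z^d$ be finite, and let $\nu$ be a probability
measure on $E^\Lambda$ with $H=H(\nu|\mu_\Lambda)\in(0,\infty)$. Then there is
a coupling $(Y_\Lambda,Y'_\Lambda)$ of $\mu_\Lambda$ and $\nu$ such that
\begin{equation}\label{transport}
\Big(\sum_{i\in\Lambda}\big(\E\rho(Y_i,Y_i')\big)^2\Big)^{1/2}
\le C_d\;\E\sqrt{\min\{|\Lambda|,\,HV\}} .
\end{equation}
As a consequence, if $\E\sqrt V<\infty$, then $Y$ satisfies
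$\GCB(C_d\,\E\sqrt V)$.
\end{theorem}

\begin{proof}
Since $\rho\le1$ and $V\ge1$, \eqref{transport} is trivial when
$H\ge|\Lambda|$. We assume $H<|\Lambda|$, and let $n\ge0$ be the largest
integer with $b^{nd}H\le|\Lambda|$.

We enumerate $\Z^d$ so that every cube of every level is an interval. Start
with the origin. Once the central cube of level $k$ has been listed, list one
after the other the remaining cubes of level $k$ inside the central cube of
level $k+1$, each in the order obtained by translation. In this enumeration
every $I^*$ is a union of $3^d$ disjoint intervals.

Define $Q$ by $dQ/dP=(d\nu/d\mu_\Lambda)(Y_\Lambda)$, so that $H(Q|P)=H$. Let
$(X,Z)$ be the coupling of Proposition \ref{allintervals}, and put
$Y_i=\varphi(\theta_iX)$ and $Y_i'=\varphi(\theta_iZ)$. Then $Y'_\Lambda$ has
law $\nu$. Because $Q\ll P$, almost surely \eqref{modulus} applies to all the
pairs $(\theta_iX,\theta_iZ)$.

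Let $I_k(i)$ be the cube of level $k$ containing $i$. Almost surely,
\begin{equation}\label{telescope}
\rho(Y_i,Y_i')\le\sum_{k=0}^na_{k,i}\,
\1\{X_{I_k(i)^*}\ne Z_{I_k(i)^*}\}+a_{n+1,i}.
\end{equation}
Indeed, let $k$ be the first index for which the indicator equals one, or
$k=n+1$ if there is none. If $k=0$, use $\rho\le1$. If $k\ge1$, then $X$ and
$Z$ agree on $I_{k-1}(i)^*\supset i+B_{b^{k-1}}$, so
$\rho(Y_i,Y_i')\le a_{k,i}$.

Take $c\in[0,\infty)^\Lambda$, extended by zero. For a cube $I$ of level $k$,
put $w_I=\sum_{i\in I}c_ia_{k,i}$. From $2c_ic_j\le c_i^2+c_j^2$ and
stationarity we get $\E w_I^2\le s_k^2\|c_I\|_2^2$. Since $w_I$ is a function
of $X_{I^*}$, we may condition on $X_{I^*}$ and use \eqref{allint}:
\[
\E\big[w_I\1\{X_{I^*}\ne Z_{I^*}\}\big]
\le s_k\|c_I\|_2\sqrt{17\cdot3^d\,D(I^*)} .
\]
The sum of $D(I^*)$ over the cubes of a given level is $3^dH$. We multiply
\eqref{telescope} by $c_i$, sum over $i$, and apply the Cauchy--Schwarz
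inequality at each level:
\[
\sum_ic_i\,\E\rho(Y_i,Y_i')\le\|c\|_2
\Big(3^d\sqrt{17H}\,\sum_{k=0}^ns_k+\sqrt{|\Lambda|}\;p_{n+1}\Big).
\]
By Lemma \ref{cluster} and $|\Lambda|\le b^{(n+1)d}H$, the right-hand side is
at most
\[
C_d\|c\|_2\sqrt H\,\sum_{k=0}^{n+1}b^{kd/2}p_k
=C_d\|c\|_2\sqrt H\;
\E\Big[1+\sum_{k=1}^{n+1}b^{kd/2}\1\{R>b^{k-1}\}\Big].
\]
The nonzero terms of the last sum satisfy $b^{(k-1)d}\le\min\{V,|\Lambda|/H\}$,
and this minimum is at least one. Hence the expression in brackets is at most
$2b^{d/2}\sqrt{\min\{V,|\Lambda|/H\}}$. The coupling does not depend on $c$, so
we can choose $c_i=\E\rho(Y_i,Y_i')$. This proves \eqref{transport}.

Finally let $f$ be $c$-Lipschitz, and put $A=C_d\|c\|_2\,\E\sqrt V$. By
\eqref{transport}, $|\nu f-\mu_\Lambda f|\le A\sqrt{H(\nu|\mu_\Lambda)}$ for
all $\nu$ of finite relative entropy. Then \eqref{gibbs} gives
\[
\log\E e^{\lambda(f-\E f)}\le\sup_{H\ge0}\big\{|\lambda|A\sqrt H-H\big\}
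=\lambda^2A^2/4 .\qedhere
\]
\end{proof}

\section{Coupling of conditional distributions}\label{conditional}

We turn to a process given by a kernel $g$. The argument of \cite{cr} reveals
one coordinate at a time, and pays for a whole coupling at each step. We split
the time interval recursively instead, and pay for the first $n$ steps of a
coupling only about once every $n$ sites. For partial sums, an induction of
this kind is used in \cite{puw}.

Let $K(n)$ be the least constant such that $\sigma_{P_x}(f)\le K(n)\|c\|_2$ for
all pasts $x$, all $c$ and all $c$-Lipschitz $f$ on $E^n$. It is nondecreasing
in $n$, and $K(1)\le1/2$. For a finitely supported $c:\Z\to[0,\infty)$ and
$s\in\Z$, let $\mathcal L_n(s)$ be the set of
$(c_{s+1},\ldots,c_{s+n})$-Lipschitz functions on $E^n$. Define
\[
\Delta_n(s)=\sup_{x,y}\ \sup_{h\in\mathcal L_n(s)}|P_xh-P_yh|,\qquad
\Gamma(n)=\sup_{\|c\|_2\le1}\Big(\sum_{s\in\Z}\Delta_n(s)^2\Big)^{1/2}.
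\]
Since $\Delta_n(s)\le c_{s+1}+\cdots+c_{s+n}$, we have $\Gamma(n)\le n$. We use
the scales $n_0=1$, $n_{k+1}=\lceil3n_k/2\rceil$. For every $u>0$ they satisfy
\begin{equation}\label{scales}
\sum_{k:\,n_k\ge u}\sqrt{2/n_k}\le\frac{\sqrt{2/u}}{1-\sqrt{2/3}}
\le\frac8{\sqrt u}.
\end{equation}

\begin{lemma}\label{split}
For all $k\ge0$,
\begin{equation}\label{recursion}
K(n_{k+1})\le K(n_k)+\sqrt{2/n_k}\;\Gamma(n_k).
\end{equation}
If $K=\frac12+\sum_k\sqrt{2/n_k}\,\Gamma(n_k)$ is finite, then every $P_x$ and
every stationary process compatible with $g$ satisfy $\GCB(K)$.
\end{lemma}

\begin{proof}
Write $n=n_k$ and $N=n_{k+1}$, and let $f$ be $c$-Lipschitz on $E^N$, with $c$
extended by zero. The interval $[N-n,n]$ contains at least $n/2$ integers. One
of them, $s$, therefore satisfies
$\Delta_n(s)\le\sqrt{2/n}\,\Gamma(n)\|c\|_2$. Fix a past $x$. For $w\in E^s$
put
\[
h(w)=P_{xw}f(w,\cdot),\qquad h_0(w)=P_xf(w,\cdot).
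\]
The function $h_0$ is $c_{[1,s]}$-Lipschitz. Since
$f(w,\cdot)\in\mathcal L_n(s)$, we have $|h-h_0|\le\Delta_n(s)$. Thus
\[
\sigma_{P_x}(h)\le K(n)\|c_{[1,s]}\|_2+\Delta_n(s).
\]
Conditioning on the first $s$ coordinates, and using $N-s\le n$, we get
\[
\sigma_{P_x}(f)^2\le\sigma_{P_x}(h)^2+K(n)^2\|c_{(s,N]}\|_2^2 .
\]
The triangle inequality in $\R^2$ yields
$\sigma_{P_x}(f)\le K(n)\|c\|_2+\Delta_n(s)$. This proves \eqref{recursion},
and hence the statement about $P_x$.

Let $Y$ be stationary and compatible with $g$, and let $f=f(Y_1,\ldots,Y_r)$ be
$c$-Lipschitz. For $n=n_k>r$, some $s\in[r-n,0]$ satisfies
\[
\Delta_n(s)\le\epsilon_k:=\Gamma(n_k)\|c\|_2/\sqrt{n_k-r}.
\]
The window $(s,s+n]$ contains $[1,r]$, so $\E(f|Y_{\le s})$ takes values in an
interval of length $\epsilon_k$. Conditioning on $Y_{\le s}$ gives
$\sigma(f)^2\le K^2\|c\|_2^2+\epsilon_k^2$. Since $K<\infty$, we have
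$\epsilon_k\to0$.
\end{proof}

\begin{theorem}\label{forward}
Suppose that for all pasts $x,y$ there is a coupling $(Y,Y')$ of $P_x$ and
$P_y$ such that
\begin{equation}\label{rate}
\E\rho(Y_j,Y_j')\le\Psi(j)\qquad\text{for all }j\ge1 .
\end{equation}
If $\sum_j\Psi(j)/\sqrt j<\infty$, then every $P_x$ and every stationary
process compatible with $g$ satisfy $\GCB(K)$ with
\[
K=\frac12+8\sum_{j\ge1}\frac{\Psi(j)}{\sqrt j}.
\]
\end{theorem}

\begin{proof}
We have $\Delta_n(s)\le\sum_{j\le n}\Psi(j)c_{s+j}$, so
$\Gamma(n)\le\sum_{j\le n}\Psi(j)$ by Young's inequality. Now apply Lemma
\ref{split}, exchange the sums over $j$ and $k$, and use \eqref{scales}.
\end{proof}

\begin{remark}
If $\Psi(j)\le\pee(T\ge j)$ for some random time $T$, then
$K\le\frac12+16\,\E\sqrt T$. Neither the process nor the coupling has to be
Markovian. For Markov chains the gain concerns non-discrete metrics, since for
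the discrete metric $\Psi(j)\to0$ already forces uniform exponential
convergence.
\end{remark}

\section{Chains with infinite memory}\label{memory}

For a countable alphabet $E$, the \emph{variations} of $g$ are
\[
v_n=\sup\big\{\|g(x,\cdot)-g(y,\cdot)\|_{\mathrm{TV}}:\
x,y\text{ agree in their last }n\text{ symbols}\big\},\qquad n\ge0,
\]
where the total variation distance is half the $\ell^1$ distance. For positive
kernels on a finite alphabet, the Gaussian bound is proved in \cite{cgt1} for
$v\in\ell^1$. It is also shown there, using the phase transitions of
\cite{bhs}, that it can fail for $v\in\ell^{2+\epsilon}$. The next theorem and
Theorem \ref{optimal}(c) close this gap. We couple along blocks of growing
length, as in \cite{jop,gt}. The new point is that the cost of a block is
estimated through the concentration inequality already obtained at the current
scale.

\begin{theorem}\label{gthm}
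Let $E$ be finite, and suppose that $g(x,\{a\})\ge\kappa>0$ for all $x$ and
$a$. If
\[
\sum_{n\ge1}\frac{v_n}{\sqrt n}<\infty,
\]
then there is $K<\infty$ such that every $P_x$ and every stationary process
compatible with $g$ satisfy $\GCB(K)$.
\end{theorem}

\begin{proof}
For $j\ge0$ put
\[
m_j=\sqrt{8\cdot2^j/\kappa}\;v_{2^j-1},\qquad
\tau_j=\min\{m_j,\,1-\kappa^{2^j}\}.
\]
Since $v_n$ is nonincreasing, the hypothesis gives $\sum_jm_j<\infty$. Hence
$\Pi=\prod_j(1-\tau_j)>0$.

Call two pasts \emph{$j$-close} if they agree in their last $2^j-1$ symbols.
For such pasts, bounding relative entropy by the $\chi^2$ divergence gives
$H(g(x,\cdot)|g(y,\cdot))\le4v_{2^j-1}^2/\kappa$. By the chain rule, the laws
of the first $2^j$ symbols under $P_x$ and $P_y$ have relative entropy at most
$m_j^2/2$. By Pinsker's inequality and positivity, their total variation
distance is at most $\tau_j$.

Fix $n$, and $c$ with $\|c\|_2\le1$. Define $\Delta^j(s)$ like $\Delta_n(s)$,
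with the supremum restricted to $j$-close pasts. Thus
$\Delta^j\le\Delta^0=\Delta_n$. Let $J\ge0$ be the least integer with
$2^J\ge n$. By \eqref{t1},
\begin{equation}\label{last}
\Delta^J(s)\le K(n)\,m_J\,\|c_{(s,s+n]}\|_2 .
\end{equation}

Let $j<J$ and $\ell=2^j$. Take $h\in\mathcal L_n(s)$ and $j$-close pasts $x,y$.
For $w\in E^\ell$ put
\[
\bar h(w)=\sup_zP_zh(w,\cdot),\qquad e_x(w)=\bar h(w)-P_{xw}h(w,\cdot),
\]
where the supremum is over all pasts, and define $e_y$ likewise. Then
\[
P_xh-P_yh=(P_x\bar h-P_y\bar h)+(P_ye_y-P_xe_x).
\]
The function $\bar h$ is $c_{(s,s+\ell]}$-Lipschitz, so the first difference is
controlled by \eqref{t1}. For the second, note that
$h(w,\cdot)\in\mathcal L_n(s+\ell)$. So $e_x$ and $e_y$ take values in
$[0,\Delta^0(s+\ell)]$. Moreover $|e_x(w)-e_y(w)|\le\Delta^{j+1}(s+\ell)$,
because $xw$ and $yw$ are $(j+1)$-close. We couple the first $\ell$ symbols
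maximally and use $\Delta^{j+1}\le\Delta^0$. This gives
\begin{equation}\label{step}
\Delta^j(s)\le K(n)\,m_j\|c_{(s,s+\ell]}\|_2
+(1-\tau_j)\Delta^{j+1}(s+\ell)+\tau_j\Delta^0(s+\ell).
\end{equation}

Let $G_j<\infty$ be the norm of $\Delta^j$ in $\ell^2(\Z)$, and let
$A_j=K(n)2^{j/2}m_j$. We have $\sum_s\|c_{(s,s+\ell]}\|_2^2\le\ell$ for every
$\ell$. Hence \eqref{last} and \eqref{step} give $G_J\le A_J$ and
\[
G_j-G_0\le A_j+(1-\tau_j)(G_{j+1}-G_0),\qquad j<J.
\]
Iterating from $j=0$, we find $0\le\sum_{j\le J}A_j-\Pi\,G_0$. As $2^J<2n$,
this shows that
\[
\sqrt{2/n_k}\;\Gamma(n_k)\le\eta_kK(n_k),\qquad
\eta_k=\Pi^{-1}\sqrt{2/n_k}\sum_{j:\,2^j<2n_k}2^{j/2}m_j .
\]
By \eqref{scales}, $\sum_k\eta_k\le8\sqrt2\,\Pi^{-1}\sum_jm_j<\infty$. Now
\eqref{recursion} gives $K(n_{k+1})\le(1+\eta_k)K(n_k)$, so $K(n)$ is bounded.
The series in Lemma \ref{split} therefore converges, and the theorem follows.
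\end{proof}

\section{Optimality}\label{sharp}

If $T$ takes values in $\{1,2,\ldots\}$, then $\E\sqrt T$ is comparable, up to
universal factors, to $1+\sum_{n\ge1}\pee(T>n)/\sqrt n$. The next theorem thus
shows that none of our conditions can be weakened. It also shows that the
constants in Theorems \ref{main} and \ref{forward} have the right order for
every prescribed tail. The examples are built from majorities, and the kernel
in (c) is of the type introduced by Bramson and Kalikow \cite{bk}.

\begin{theorem}\label{optimal}
Let $R\ge0$ and $T\ge1$ be finite integer-valued random variables, with $T$
unbounded, and let $V=(2R+1)^d$.
\begin{enumerate}
\item[(a)] There is a $\{-1,1\}$-valued finitary coding on $\Z^d$, with coding
radius stochastically dominated by $R$, for which $\GCB(K)$ implies
$K\ge\frac14\E\sqrt V$.
\item[(b)] There is a stationary Markov chain on a compact metric space,
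satisfying \eqref{rate} with $\Psi(j)=\pee(T>j)$, for which $\GCB(K)$ implies
$K\ge\frac14\E\sqrt T$.
\item[(c)] If $\E\sqrt T=\infty$, there is a kernel on $\{-1,1\}$ with
$g\ge1/4$ and $v_n\le\pee(T>n)$, and a stationary process compatible with it
which satisfies no Gaussian concentration bound.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\varepsilon_i)$ be independent fair signs, and put $\sgn0=0$. By
H\"older's inequality,
\begin{equation}\label{holder}
\E|\Sigma|\ge(\E\Sigma^2)^{3/2}(\E\Sigma^4)^{-1/2}
\end{equation}
for any bounded nonzero variable $\Sigma$. For a sum of $v$ fair signs this
gives $\E|\Sigma|\ge\sqrt{v/3}$. Suppose that $(\xi_i)$ is bounded and jointly
stationary with $(\varepsilon_i)$, and that $\E[\xi_0\varepsilon_j]\ge0$ for
all $j$. The Cauchy--Schwarz inequality, applied to the covariance of
$\sum_{B_n}\xi_i$ and $\sum_{B_n}\varepsilon_j$, gives
\begin{equation}\label{lower}
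\liminf_{n\to\infty}\frac1{|B_n|}\var\Big(\sum_{i\in B_n}\xi_i\Big)
\ge\Big(\sum_j\E[\xi_0\varepsilon_j]\Big)^2 .
\end{equation}
If $\xi_i$ is a $2$-Lipschitz function of $Y_i$, then $\GCB(K)$ bounds the
left-hand side by $4K^2$.

\medskip\noindent
(a) Let $X_i=(\varepsilon_i,R_i)$, where the $R_i$ are independent copies of
$R$, independent of the signs. Put
\begin{equation}\label{majority}
Y_i=\sgn\sum_{j\in i+B_{R_i}}\varepsilon_j .
\end{equation}
The coding radius is at most $R_0$. The numbers $\E[Y_0\varepsilon_j]$ are
nonnegative, and their sum is at least $\E\sqrt{V/3}$. Apply \eqref{lower}
with $\xi=Y$.

\medskip\noindent
(b) Let $E$ be the set of sign sequences $(u_0,u_1,\ldots)$. For $u\ne u'$ put
$\rho(u,u')=\pee(T>k)$, where $k$ is the first index at which they differ. Let
$Y_t=(\varepsilon_t,\varepsilon_{t-1},\ldots)$. Two copies driven by the same
signs are at distance at most $\pee(T>j)$ after $j$ steps. The function
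\[
F(u)=\sum_{v\ge1}\pee(T=v)\sgn(u_0+\cdots+u_{v-1})
\]
is $2$-Lipschitz. Apply \eqref{lower} with $\xi_t=F(Y_t)$, for which
$\sum_j\E[\xi_0\varepsilon_j]\ge\E\sqrt{T/3}$.

\medskip\noindent
(c) With $F$ as above, let $g(x,\{1\})=\frac12+\frac14F(x_0,x_{-1},\ldots)$.
This kernel satisfies the stated bounds. It is continuous, increasing in $x$,
and invariant under a global change of sign. Take independent uniform
variables $(U_t)$, and set $Y_t=1$ exactly when $U_t\le g(Y_{<t},\{1\})$,
starting from the constant past $+1$ at time $-m$. As $m\to\infty$, these
processes decrease to a stationary process $Y$ compatible with $g$. Each $Y_t$
is a nonincreasing function of $(U_s)$. By Harris' inequality, bounded
increasing functions of $Y$ are nonnegatively correlated.

If $\E Y_0\ne0$, we multiply $Y$ by one independent fair sign. The resulting
process is stationary and compatible with $g$. Its sums over $n$ sites have
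variance at least $n^2(\E Y_0)^2$, so it has no Gaussian bound.

Suppose that $\E Y_0=0$ and that $Y$ satisfies $\GCB(K)$. As the covariances
are nonnegative, the variance bound for partial sums gives
$\sum_{t\in\Z}\E[Y_1Y_t]\le4K^2$. The sum $\Sigma_v=Y_0+\cdots+Y_{-v+1}$
satisfies $\E\Sigma_v^2\ge v$ and $\E\Sigma_v^4\le256K^4v^2$. So
$\E|\Sigma_v|\ge\sqrt v/(16K^2)$ by \eqref{holder}. We condition $Y_1$ on its
past, and use $\E[\sgn(\Sigma_v)Y_t]\ge0$ to discard the terms with $t\le-v$:
\[
\sum_{t\le0}\E[Y_1Y_t]
=\frac12\sum_{v\ge1}\pee(T=v)\sum_{t\le0}\E[\sgn(\Sigma_v)Y_t]
\ge\frac12\sum_{v\ge1}\pee(T=v)\,\E|\Sigma_v|=\infty .
\]
This is a contradiction.
\end{proof}

\begin{remark}
In (c), take $\pee(T>n)$ of order $1/(\sqrt n\log n)$. The variations are then
square summable, so the compatible stationary process is unique \cite{jo}.
Thus the uniqueness condition of Johansson and \"Oberg does not imply Gaussian
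concentration.
\end{remark}

\begin{remark}\label{profile}
The example \eqref{majority} also shows that \eqref{transport} is sharp when
$\E\sqrt V=\infty$. Let $M_v(\eta)$ be the mean of the majority of an odd
number $v$ of independent signs with mean $\eta\in[0,1]$. Differentiation gives
$M_v'(\eta)=M_v'(0)(1-\eta^2)^{(v-1)/2}$, where $M_v'(0)\ge\sqrt{v/3}$ is the
mean absolute value of a sum of $v$ fair signs. It follows that
$M_v(\eta)\ge\frac14\min\{1,\eta\sqrt v\}$. Let $\Lambda=B_n$, and let $\nu$ be
the law of $Y_\Lambda$ when the signs in $\Lambda$ are given mean $\eta$. Then
$H(\nu|\mu_\Lambda)\le\eta^2|\Lambda|$, and every coupling satisfies
\[
\frac1{|\Lambda|}\sum_{i\in\Lambda}\pee(Y_i\ne Y_i')
\ge\frac1{2|\Lambda|}\sum_{i\in\Lambda}\E Y_i'
\ge\frac18\,\E\min\{1,\eta\sqrt V\}-o(1)
\]
as $n\to\infty$. This matches \eqref{transport} up to a factor depending only
on $d$.
\end{remark}

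\section{Examples}\label{examples}

\subsection{House of cards couplings}

Let $E$ be countable and $v_0<1$, with no positivity assumption on $g$. Couple
$P_x$ and $P_y$ maximally, one symbol at a time. As in \cite{bfg}, the length
of the current run of agreements dominates the house of cards chain which
starts at $0$, and goes from $n$ to $0$ with probability $v_n$ and to $n+1$
otherwise. So \eqref{rate} holds with $\Psi(j)$ equal to the probability that
this chain is at $0$ at time $j$. Put $\beta_n=\prod_{k<n}(1-v_k)$. Decomposing
according to the last visit to $0$ gives
\[
1=\sum_{j=0}^n\Psi(j)\beta_{n-j}\ge\beta_n\sum_{j=0}^n\Psi(j).
\]
If $v_n\le\gamma/n$ for large $n$, then $\sum_{j\le n}\Psi(j)=O(n^\gamma)$.
Theorem \ref{forward} therefore gives the Gaussian bound for every
$\gamma<1/2$. This includes cases where the house of cards chain is recurrent,
so that $\sum_j\Psi(j)=\infty$.

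\subsection{Attractive particle systems}

Consider a probabilistic cellular automaton on $\{-1,1\}^{\Z^d}$,
\[
\eta_t(i)=F\big((\eta_{t-1}(i+j))_{j\in B_L},\,U_{i,t}\big),
\]
where the $U_{i,t}$ are i.i.d.\ and $F$ is nondecreasing in the spins. Let
$\epsilon(t)$ be the difference between the probabilities of $\{\eta_t(0)=1\}$
for the initial conditions $+1$ and $-1$. If $\epsilon(t)\to0$, coupling from
the past represents the unique stationary measure as a finitary coding of the
columns $X_i=(U_{i,t})_{t\le0}$, as in \cite{bs}. Indeed, the two extremal
trajectories started at time $-t$ agree at the origin at time $0$ with
probability $1-\epsilon(t)$, and their values there depend only on
$X_{B_{Lt}}$. Thus $\pee(R>Lt)\le\epsilon(t)$. By Theorem \ref{main}, the
stationary measure satisfies the Gaussian bound as soon as
\[
\sum_{t\ge1}t^{d/2-1}\epsilon(t)<\infty .
\]

\subsection{The critical Ising model}

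Theorem \ref{main} can also be read as a lower bound on coding volumes. Let
$\mu$ be the Gibbs state with free boundary conditions of the nearest-neighbor
ferromagnetic Ising model on $\Z^d$, $d\ge2$, at the critical temperature and
in zero field. It is known that every finitary coding of $\mu$ has
$\E V=\infty$ \cite{bs}.

\begin{corollary}
Every finitary coding of $\mu$ satisfies $\E V^{1/4}=\infty$. If $d=2$, it
satisfies $\E R^{1/8}=\infty$.
\end{corollary}

\begin{proof}
Let $\nu$ be a translation-invariant Gibbs state at the same temperature, with
the additional weight $\exp(h\sum_iy_i)$, $h>0$. Let $m=m(h)$ be its
magnetization. For small $h$ one has $h\le Cm^\delta$, with $\delta=3$ for all
$d\ge2$ \cite{abf}, and with $\delta=15$ for $d=2$ \cite{cgn}.

On a cube $\Lambda$, the marginals of $\nu$ and $\mu$ differ from the
corresponding free-boundary distributions by factors
$e^{O(|\partial\Lambda|)}$. By symmetry, the partition function with field $h$
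is at least the one with field $0$. Hence
$H(\nu_\Lambda|\mu_\Lambda)\le hm|\Lambda|+O(|\partial\Lambda|)$. In any
coupling of $\mu_\Lambda$ and $\nu_\Lambda$ we have
$\pee(Y_i\ne Y_i')\ge m/2$. Letting $\Lambda\uparrow\Z^d$ in \eqref{transport}
gives
\[
m\le2C_d\,\E\sqrt{\min\{1,hmV\}} .
\]
In particular $m\to0$ as $h\to0$, and for small $h$,
\[
1\le C'\,\E\Big[m^{-1}\sqrt{\min\{1,m^{\delta+1}V\}}\Big].
\]
The variable in brackets is at most $V^{1/(\delta+1)}$, and it tends to zero
with $m$. By dominated convergence, $\E V^{1/(\delta+1)}$ cannot be finite.
\end{proof}

\subsection{Measure concentration of Hamming neighborhoods}

Let $E$ be finite, and let $\bar d$ be the normalized Hamming distance on
$E^\Lambda$. The following is a quantitative form of the theorem of Marton and
Shields \cite{ms} that finitary codings have the blowing-up property.

\begin{corollary}
Let $Y$ be a finitary coding with volume $V$, and let $h>0$. If
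$A,A'\subset E^\Lambda$ both have $\mu_\Lambda$-probability at least
$e^{-h|\Lambda|}$, then
\[
\bar d(A,A')\le2C_d\,\E\sqrt{\min\{1,hV\}} .
\]
\end{corollary}

\begin{proof}
The measures $\nu=\mu_\Lambda(\cdot|A)$ and $\nu'=\mu_\Lambda(\cdot|A')$ have
entropy at most $h|\Lambda|$ relative to $\mu_\Lambda$. The function
$f=\bar d(\cdot,A)$ is $c$-Lipschitz with $c_i=1/|\Lambda|$, and
$\bar d(A,A')\le\nu'f-\nu f$. Compare each of these two integrals with
$\mu_\Lambda f$ by means of \eqref{transport}.
\end{proof}

\subsection{Gaussian concentration without a finitary coding}

Question 1 of \cite{cgt2} asks whether Gaussian concentration implies the
existence of a finitary coding with a suitable moment. The answer is negative,
even with no moment requirement. Since Gaussian concentration implies the
blowing-up property, the converse of the theorem of Marton and Shields fails as
well. For the weak Bernoulli property in place of concentration, a process
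without a finitary coding was constructed by del Junco and Rahe \cite{djr}.

\begin{theorem}\label{nocoding}
For every $d\ge1$ there is a stationary $\{-1,1\}$-valued field on $\Z^d$ which
satisfies $\GCB(1/\sqrt2)$ and is not a finitary coding of any i.i.d.\ field.
\end{theorem}

\begin{proof}
Let $A\subset\R/\Z$ be a closed symmetric set of positive Lebesgue measure
containing no rational point. Consider the centered stationary Gaussian
sequence with covariances
\[
\E[G_jG_k]=\int_A\cos\big(2\pi(j-k)u\big)\,du .
\]
Place independent copies of it on the lines of $\Z^d$ parallel to the first
axis, and identify that axis with $\Z$. By Parseval's identity, the covariance
of the resulting field $G$ is bounded by the identity. The concentration
inequality for Gaussian measures \cite{blm} then gives $\sigma(\Phi(G))\le L$
for every function $\Phi$ of finitely many coordinates which is $L$-Lipschitz
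in the Euclidean norm. (Here $\Phi$ need not be bounded.) Given $G$, let the
$Y_i$ be independent signs with
\[
\pee(Y_i=1\,|\,G)=\frac{1+\tanh G_i}2=\frac{e^{G_i}}{2\cosh G_i}.
\]

Let $f$ be $c$-Lipschitz. Conditionally on $G$, McDiarmid's inequality gives
$\sigma(f)\le\|c\|_2/2$. The partial derivatives of $\E(f|G)$ are bounded by
$c_i/2$, so $\sigma(\E(f|G))\le\|c\|_2/2$. Hence $Y$ satisfies
$\GCB(1/\sqrt2)$.

We next show that long constant runs along arithmetic progressions are too rare
for a finitary coding. Fix $m\ge1$, and put
\[
\Sigma_n=\sum_{j=1}^nG_{jm},\qquad\Phi_n=\sum_{j=1}^n\log\cosh G_{jm},\qquad
a=\E\log\cosh G_0\in(0,\tfrac12].
\]
Since $A$ is compact and contains no rational point,
\[
\var(\Sigma_n)=\int_A\frac{\sin^2(\pi nmu)}{\sin^2(\pi mu)}\,du\le M_m,
\]
with $M_m<\infty$ independent of $n$. The function $\Phi_n$ is nonnegative and
$\sqrt n$-Lipschitz, and its mean is $an$. Therefore
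$\E e^{-2\Phi_n}\le\E e^{-a\Phi_n}\le e^{-a^2n/2}$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{runs}
\pee(Y_m=Y_{2m}=\cdots=Y_{nm}=1)=2^{-n}\,\E e^{\Sigma_n-\Phi_n}
\le e^{M_m}\Big(\tfrac12e^{-a^2/4}\Big)^n .
\end{equation}
The constant $a$ does not depend on $m$.

Suppose that $Y$ is a finitary coding of an i.i.d.\ field $X$. By symmetry
$\pee(Y_0=1)=1/2$, so there is $r$ such that
\[
p=\pee(Y_0=1,\,R\le r)>\tfrac12e^{-a^2/4}.
\]
Up to a null set, this event depends only on $X_{B_r}$. Its translates by
multiples of $m=2r+1$ along the first axis are thus independent. The left-hand
side of \eqref{runs} is then at least $p^n$, which is impossible for large $n$.
\end{proof}

\end{document}
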